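\documentclass[11pt,a4paper,reqno,notitlepage]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,left=2.5cm,right=2.5cm,bottom=3cm]{geometry}

\newcommand{\p}{\mathbb{P}}
\newcommand{\pd}{\mathbb{P}^{r\vee}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\yy}{\mathcal{Y}}
\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\asp}{ASp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\title{Galois groups of de Jonqui\`eres problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The de Jonqui\`eres formula counts the hyperplanes having prescribed orders of contact with a curve in $\p^r$. We determine the Galois group of this problem, for all contact orders, for a general curve with a general non-canonical linear series of any degree and any dimension $r\geq 2$. It is the full symmetric group when the multiplicities have no common factor, which is always the case for special series. Otherwise it is an explicit wreath product with an affine symplectic group. We also determine the Galois group of all these problems taken together. For special series the proof is by degeneration to a curve containing a rational normal curve as a component.
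\end{abstract}

\section{Introduction}

Four years after de Jonqui\`eres \cite{deJo} counted the divisors with prescribed multiplicities in a linear series, Jordan \cite{Jo} studied the Galois groups of two instances of that count: the 9 flexes of a plane cubic and the 28 bitangents of a plane quartic. Both groups are far smaller than the symmetric group, and they reflect the remarkable configurations formed by the solutions. One is led to ask which other de Jonqui\`eres problems conceal such a structure.

Harris \cite{Ha} identified Galois groups of enumerative problems with monodromy groups, and showed that flexes and bitangents of smooth plane curves of higher degree have full symmetric monodromy. Eisenbud and Harris \cite{EHW} proved the same for the Weierstrass points of a general curve. Monodromy groups of bitangents to nodal quartics appear in work of Ciliberto and Dedieu \cite{CD}; see \cite{SY} for a survey of the subject. For arbitrary series and multiplicities, the results we know of concern classes and dimensions. The formula is treated in \cite[Ch.~VIII, \S5]{ACGH} and was extended to families by Rajan \cite{Ra}. Ungureanu \cite{Un} established the expected dimension for a general complete series on a general curve, and Farkas \cite{Fa} proved a more general dimension theorem in which the series varies.

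In this paper we answer the question for every general linear series except the canonical one. We work over $\C$ and fix integers $g\geq0$ and $d>r\geq 2$ with
\[ \rho=g-(r+1)s\geq 0,\qquad\text{where } s=g-d+r. \]
Let $C$ be a general curve of genus $g$ and $l=(L,V)$ a general $g^r_d$ on it. For a partition $\mu=(a_1,\ldots,a_n)$ of $d$, let $DJ(\mu,C,l)$ be the set of divisors $a_1p_1+\cdots+a_np_n$ in $l$ with the $p_i$ distinct. Its expected dimension is $r-w$, where $w=w(\mu)=d-n$ is the \textit{weight} of $\mu$. Suppose that $w=r$ and that the part $a$ occurs $d_a$ times. The de Jonqui\`eres number $N_\mu$ is the coefficient of $\prod t_a^{d_a}$ in
\[ \Bigl(1+\sum a^2t_a\Bigr)^g\Bigl(1+\sum a\,t_a\Bigr)^{d-r-g}. \]
The set $DJ(\mu,C,l)$ has exactly $N_\mu$ elements (Proposition \ref{prop:transverse}). As $(C,l)$ varies they are permuted by a monodromy group $G_\mu$, which is the Galois group of the problem.

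There is one visible constraint. Put $e=\gcd(a_1,\ldots,a_n)$. The \textit{root map} $D\mapsto\oo_C(D/e)$ sends $DJ(\mu,C,l)$ to the set of $e$-th roots of $L$. This set is a torsor under the $e$-torsion of the Jacobian, and monodromy acts on it through
\[ \asp_{2g}(\Z/e)=(\Z/e)^{2g}\rtimes \mathrm{Sp}_{2g}(\Z/e). \]
Our main result says that there is no other constraint.

\begin{thm}[Monodromy theorem]\label{thm:main}
Assume that $l$ is not the canonical series, and let $\mu$ have weight $r$. If $e=1$, then $G_\mu$ is the symmetric group $S_{N_\mu}$. This applies to every $\mu$ when $l$ is special. In general
\[ G_\mu= S_{N_\mu/e^{2g}}\wr\asp_{2g}(\Z/e), \]
the wreath product being formed with respect to the action on the $e^{2g}$ roots of $L$.
\end{thm}

Nor are there any further relations between different problems. Note that $\asp_{2g}(\Z/d)$ acts on the $e$-th roots of $L$ for every $e$ dividing $d$.

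\begin{thm}[Independence theorem]\label{thm:indep}
Assume that $l$ is not the canonical series. A collection of permutations of the sets $DJ(\mu,C,l)$, one for each partition of weight $r$, is induced by a single loop if and only if, under the root maps, they all cover one element of $\asp_{2g}(\Z/d)$. In particular, for special $l$ the joint Galois group is $\prod_\mu S_{N_\mu}$.
\end{thm}

For the plane cubic we recover the group $\asp_2(\Z/3)$ of order 216. For the flexes and bitangents of a general plane quintic of genus 4 we get $S_{33}\times S_{68}$. A general space curve of degree 7 and genus 5 has 76 hyperosculating planes, 582 osculating planes that are tangent elsewhere, and 392 tritangent planes; the group is $S_{76}\times S_{582}\times S_{392}$. The partition $(r+1,1,\ldots,1)$ extends the theorem of Eisenbud and Harris, and a consequence of it due to Girard, Kohel and Ritzenthaler \cite{GKR}, from the canonical series to the others.

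\begin{cor}\label{cor:infl}
Let $g\geq1$ and $d\geq r+2$, and assume that $l$ is not canonical. The $(r+1)(d+r(g-1))$ inflection points of $l$ have full symmetric monodromy. For very general $(C,l)$ their classes in $\pic(C)$ are linearly independent over $\Z$.
\end{cor}

We do not determine the groups for the canonical series. The statement of Theorem \ref{thm:main} fails there because of the parity of theta characteristics, and our construction of a transposition does not apply.

Non-special series can be handled on a fixed curve. A special series may be rigid, and then the curve has to move. The usual method \cite{Ha} would require the irreducibility of the space of pairs of solutions, which we do not know how to prove directly. Instead we divide the set of solutions by the subgroup generated by all transpositions in $G_\mu$, and show that the resulting cover has one sheet. To this end we degenerate to a curve $C'\cup R$, where $R$ is a rational normal curve meeting $C'$ in $r+2$ points. Such curves go back to Sernesi \cite{Se}, and Caporaso and Sernesi \cite{CS} used unions of two rational normal curves to study theta hyperplanes. A hyperplane section of $R$ is a differential with simple poles at the nodes, and moving $R$ moves the poles without changing the residues. This brings in the isoresidual fibration of Gendron and Tahar \cite{GT}, and it gives enough freedom to push the points of contact through the nodes one at a time.

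Section \ref{sec:geom} sets up the local theory and proves the theorems for non-special series. Section \ref{sec:nodal} describes de Jonqui\`eres divisors on the curves $C'\cup R$. Section \ref{sec:special} treats special series, and Section \ref{sec:infl} deduces Corollary \ref{cor:infl}.

\section{The geometry of hyperplane sections}\label{sec:geom}

\subsection{The space of maps}

Let $\hh$ be the stack of stable maps $f:Y\to\p^r$ of genus $g$ and degree $d$ such that $H^1(Y,f^*T_{\p^r})=0$ and no component of $Y$ maps into a hyperplane. It is smooth over the stack of nodal curves. Hence it is smooth, and the smoothing parameters of the nodes are part of a system of local coordinates. It is non-empty and irreducible by \cite{Gi}, \cite{FL} and, for $\rho=0$, \cite{EHI}. Its general point is a general pair $(C,l)$ with a choice of coordinates. All local statements refer to analytic charts.

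We write $V=H^0(\p^r,\oo(1))$ and $L=f^*\oo(1)$, and we use the same letter for a hyperplane $H\in\pd$ and for a linear form defining it. A finite subscheme $Z\subset Y$ is \textit{independent} if $V\to L|_Z$ is surjective, and \textit{dependent} otherwise.

\subsection{Local parameters}\label{sec:local}

Let $(f,H)\in\hh\times\pd$, and let $o$ be a point of the divisor $f^*H$, of multiplicity $m$. Let $F$ be a local equation of the universal hyperplane section near $o$. If $o$ is a smooth point, then after multiplying by a unit and translating the coordinate we have
\[ F=x^m+c_{m-2}x^{m-2}+\cdots+c_0 .\]
If $o$ is a node, write the universal curve as $xy=t$. Let $\alpha,\beta\geq1$ be the orders of $H$ on the $x$-branch and the $y$-branch, so that $m=\alpha+\beta$. We call $(\alpha,\beta)$ the \textit{bidegree} at $o$. The ring $\oo/(F)$ is free over the base, with basis $1,x,\ldots,x^{\alpha-1},y,\ldots,y^\beta$. Expressing $x^\alpha$ in this basis and rescaling $y$, we may assume
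\[ F=x^\alpha+\sum_{i=0}^{\alpha-1}c_ix^i+\sum_{j=1}^{\beta-1}c_{-j}y^j+y^\beta. \]
The rescaling multiplies $t$ by a unit on $\hh\times\pd$. In both cases we obtain $m-1$ functions $c_o=(c_i)$ on a neighbourhood of $(f,H)$.

The \textit{contact scheme} $Z=Z(f,H)$ is defined by $F=\partial F=0$, where $\partial$ generates $\omega_Y^\vee$. Its ideal is $(x^{m-1})$ at a smooth point and $(x^\alpha,y^\beta)$ at a node, so its length at $o$ is $m-1$. For a set $\Xi$ of points of $f^*H$, we write $Z_\Xi$ for the part of $Z$ supported on $\Xi$, and $c_\Xi=(c_o)_{o\in\Xi}$. We omit $\Xi$ when it is the whole support. The normal forms show the following.
\begin{quote}
Along a deformation of $(f,H)$ that smooths no node, the differential of $c_\Xi$ is the variation of $F$ restricted to $Z_\Xi$.
\end{quote}
In particular $Z_\Xi$ is independent if and only if $c_\Xi$ is a submersion on $\{f\}\times\pd$.

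Near a node, the divisor on the smooth curve $xy=t$ is $\sum a_ip_i$ precisely when
\begin{equation}\label{eq:model}
x^\beta F=\prod(x-p_i)^{a_i},\qquad\text{so that}\qquad t^\beta=\prod(-p_i)^{a_i}.
\end{equation}
Here we identify a point with its $x$-coordinate. The $c_i$ are then polynomials in the coordinates $p_i$ and $t/p_i$ of the points. We call the closure of this locus, in the space of $(t,c,p_i,t/p_i)$, the \textit{local model}. We need two cases.
\begin{enumerate}
\item[(L1)] For one point $ap$ and $\beta=1$, the model is a smooth curve with coordinate $p$.
\item[(L2)] For two points $ap+p'$, the model is an affine toric surface with torus coordinates $p,t$. It is therefore unibranch at the origin. Its fibre $t=0$ has two components. On one, $p'$ is a smooth point of the $x$-branch and $p$ has bidegree $(\alpha-1,\beta)$. On the other, $p'$ is a smooth point of the $y$-branch and $p$ has bidegree $(\alpha,\beta-1)$. If $\beta=1$, the model is smooth with coordinates $p,p'$.
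\end{enumerate}
Bidegree $(a,0)$ or $(0,a)$ means a smooth point of the corresponding branch. The two components in (L2) correspond to the two rays $\operatorname{ord}p'=0$ and $\operatorname{ord}p'=\operatorname{ord}t$ of the cone of the toric surface.

\subsection{Transverse maps}\label{sec:transverse}

\begin{defi}
A map $f\in\hh$ is \textit{transverse} if $Z(f,H)$ is independent for every hyperplane $H$. We denote by $\hh^\circ$ the locus of transverse maps with smooth source.
\end{defi}

Transversality is a Zariski open condition, since the contact schemes form a finite scheme over $\hh\times\pd$ and $\pd$ is complete. A map in $\hh^\circ$ is birational onto its image: otherwise a tangent hyperplane would give a contact scheme containing two points with the same image.

\begin{lemma}\label{lem:sard}
Let $\mathcal S\to\hh$ be a family, parametrised by a complex manifold, in which no node is smoothed. For almost every $f\in\mathcal S$ the following holds for all $H$ and $\Xi$: if $c_\Xi$ is a submersion on $\mathcal S\times\pd$ at $(f,H)$, then $Z_\Xi$ is independent.
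\end{lemma}
\begin{proof}
The triples $(f,H,\Xi)$ with given multiplicities and bidegrees at which $c_\Xi$ is a submersion form a manifold, locally defined by $c_\Xi=0$. At a regular point of its projection to $\mathcal S$, the map $c_\Xi$ is a submersion on $\{f\}\times\pd$. Apply Sard's theorem to these finitely many projections.
\end{proof}

\begin{prop}\label{prop:transverse}
A general map is transverse. Consequently $DJ(\mu,C,l)$ consists of $N_\mu$ reduced points when $w(\mu)=r$.
\end{prop}

Reducedness is also stated in \cite{Un}, where it is deduced from the Cohen--Macaulay property. That property alone does not imply it, so we give a separate proof.

\begin{proof}[Proof for $s\leq0$]
Let $\mathcal S$ be the locus of maps with smooth source and $h^1(L)=0$. All sections of $L$ extend along any deformation of the divisor $f^*H$. Thus $c$ is a submersion on $\mathcal S\times\pd$ everywhere, and Lemma \ref{lem:sard} applies. The case $s\geq1$ is proved in Section \ref{sec:attach}.

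For the last assertion, in all cases, note that a transverse map has no hyperplane section with fewer than $d-r$ distinct points, and that the equations $c=0$ cut out each solution transversally. So the de Jonqui\`eres formula counts each solution once.
\end{proof}

For $w=w(\mu)\leq r$, put
\[ X^\circ_\mu=\Bigl\{(f,H,p_1,\ldots,p_n)\Bigm| f\in\hh^\circ,\ p_i\text{ distinct},\ f^*H=\sum a_ip_i\Bigr\}. \]
This is smooth over $\hh^\circ$ of relative dimension $r-w$, and finite \'etale if $w=r$. Let $X_\mu$ be its closure over $\hh$, the $p_i$ being arbitrary points of the universal curve. It is proper over $\hh$.

Consider a tuple $(f,H,p_1,\ldots,p_n)$ such that the cycle of $f^*H$ is $\sum a_ip_i$ and the $p_i$ coincide only at nodes. Suppose that $(t,c)$ is a submersion at $(f,H)$, where $t$ collects the smoothing parameters. Then, near this tuple, \textit{$X_\mu$ is a union of branches of the product of a manifold with the local models at the nodes.} If $f$ is transverse, it is the whole product.

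\begin{lemma}\label{lem:codim2}
Let $f:C\to\p^r$ be in $\hh^\circ$, and let $b_1,\ldots,b_k\geq1$ satisfy $\sum b_j\leq r$. The variety of $(H,q_1,\ldots,q_k)$ with distinct $q_j$ and $f^*H\geq\sum b_jq_j$ is smooth and irreducible, of dimension $r+k-\sum b_j$. The divisor $\sum b_jq_j$ is independent outside a set of codimension at least two.
\end{lemma}
\begin{proof}
If the multiplicity at $q_j$ exceeds $b_j$, then $b_jq_j\subset Z$. If it equals $b_j$, then $(b_j-1)q_j\subset Z$, and moving $q_j$ changes the remaining Taylor coefficient. As $Z$ is independent, the $\sum b_j$ equations have independent differentials. The variety maps properly onto the space of the $q_j$, with linear spaces as fibres. So it is connected, hence irreducible. A divisor of dependent configurations would produce a second component.
\end{proof}

\subsection{Proof of the theorems for non-special series}\label{sec:nonspecial}

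Let $s\leq0$. The monodromy on the $d$-th roots of $L$ is all of $\asp_{2g}(\Z/d)$. Indeed, moving $L$ gives the translations, and the mapping class group surjects onto $\mathrm{Sp}_{2g}(\Z/d)$. Call a fibre of one of the root maps a \textit{root class}. For both theorems it suffices to show that \textit{every permutation of one root class, fixing all other solutions of all the problems, is induced by monodromy.}

We fix a general curve $C$ and a partition $\mu$ of weight $r$, and consider
\[ \varphi_\mu:C^n\xrightarrow{\ \psi\ }\pic^{d/e}(C)\xrightarrow{\ e\ }\pic^d(C),\qquad \psi(p_1,\ldots,p_n)=\oo_C\Bigl(\sum\frac{a_i}{e}\,p_i\Bigr). \]
A point is critical for $\varphi_\mu$ if and only if a non-zero holomorphic differential vanishes at all the $p_i$. Since $n=g-s\geq g$, the map is surjective.

\subsubsection{The case $s<0$}

The general fibre of $\psi$ is irreducible. This is clear for $g=0$. Otherwise the critical locus has dimension at most $g-1\leq n-2$, so the finite part of the Stein factorisation of $\psi$ is \'etale, by purity. It is trivial because $\psi$ is surjective on $H_1(-,\Z)$.

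Fix a general $L$. Each partition and each root of $L$ thus define an irreducible subvariety of codimension $r$ in $|L|$, and these subvarieties are pairwise distinct. A general $\p^{r+1}\subset|L|$ meets them in distinct irreducible curves, and the root classes are the sections of these curves by a general hyperplane $l\subset\p^{r+1}$. For a curve of degree greater than one, the monodromy of the hyperplane section is the symmetric group, and a loop around the dual hypersurface gives a transposition \cite[Ch.~III, \S1]{ACGH}. By biduality, a general hyperplane tangent to one of the curves is transverse to the others. So this transposition and its conjugates fix all other root classes, as required.

\subsubsection{The case $s=0$}

Now $n=g$. If all parts are equal, each root class has one element and there is nothing to prove. Assume otherwise, so that $g\geq2$. Up to a unit, the Jacobian of $\varphi_\mu$ is the product of the equations of the diagonals $\Delta_{ij}$ and of the equation $\delta$ of
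\[ \Theta=\Bigl\{(p_1,\ldots,p_g)\Bigm| h^0\Bigl(\sum p_i\Bigr)\geq2\Bigr\}, \]
pulled back from the determinantal scheme $C^1_g$. The divisor $\Theta$ is irreducible, because the zeros of a differential have full symmetric monodromy.

\textit{If $a_i\neq a_j$, then $\varphi_\mu$ is finite of local degree $3$ at some point $\xi\in\Theta\cap\Delta_{ij}$.} Say $(i,j)=(1,2)$. For $g=2$, let $p$ be a Weierstrass point and $\omega$ a differential vanishing at $p$. For $g\geq3$, take general points $p,p_3,\ldots,p_{g-1}$, the differential $\omega$ vanishing on $2p+p_3+\cdots+p_{g-1}$, and a further zero $p_g$ of $\omega$. In both cases $\omega$ vanishes to order exactly two at $p$. The points $p,p_3,\ldots,p_g$ impose independent conditions on $|K_C|$, by the general position theorem.

At $\xi=(p,p,p_3,\ldots,p_g)$ the kernel of $d\varphi_\mu$ is therefore spanned by $(1/a_1,-1/a_2,0,\ldots,0)$. This vector is transverse to $\Delta_{12}$. Put $D=2p+p_3+\cdots+p_g$. Then $h^0(D)=2$, and a non-constant $h\in H^0(\oo_C(D))$ has a double pole at $p$. The conormal vector to $C^1_g$ at $D$ is $h\omega|_D$, by \cite[Ch.~IV, Lemma 1.5]{ACGH}. Its pairing with the kernel vector is a non-zero multiple of $(1/a_1-1/a_2)(h\omega)(p)\neq0$. So the Jacobian vanishes to order exactly two along a curve tangent to the kernel, which proves the claim. It also follows that $\Theta$ is reduced and is not contracted. Hence $\varphi_\mu$ is simply ramified along $\Theta$.

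Let $L$ be a very general point of the divisor $\varphi_\mu(\Theta)$, and let $\omega$ span the conormal line there. This is a very general differential. For any partition $\mu'$ of weight $r$, a critical point of $\varphi_{\mu'}$ over $L$ is a general point of a divisor dominating $\varphi_\mu(\Theta)$. It is therefore supported on the zeros of $\omega$. There is no non-trivial linear equivalence between divisors supported on these zeros: by monodromy, the difference of any two zeros would be torsion, which is absurd. So all the critical points over $L$ define the same divisor. A small loop around $\varphi_\mu(\Theta)$ thus acts as a transposition within a root class of $\mu$, and fixes all other solutions of all the problems.

Let $G'$ be generated by the conjugates of this transposition under the monodromy of $L$. Let $M\to\pic^d(C)$ be the finite normal cover with general fibre $DJ(\mu,C,l)/G'$. The map $\varphi_\mu$ factors through $M$. Along $\Theta$, and along $\Delta_{ij}$ with $a_i=a_j$, the two sheets of $C^g$ that meet have the same image in $M$. At a point $\xi$ as above, the local degree of $C^g\to M$ divides $3$ and exceeds $1$, so $M\to\pic^d(C)$ is a local isomorphism at the image of $\xi$. Hence $M\to\pic^d(C)$ has no ramification divisor and is \'etale.

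The image of $\varphi_\mu$ on first homology is $eH_1(\pic^d(C),\Z)$. So $C^g\to M$ factors through $\psi$, and $G'$ is transitive on each root class. A group generated by transpositions is the product of the symmetric groups of its orbits. This completes the proof for $s\leq 0$.\qed

\section{De Jonqui\`eres divisors on reducible curves}\label{sec:nodal}

From now on $s\geq1$. Let $\hh'$ be the space of maps of genus $g'=g-r-1$ and degree $d'=d-r$. It has the same Brill--Noether number, and speciality $s-1$. We have $d'=\rho+rs\geq r$, with equality only when $l$ is canonical.

\subsection{Attaching a rational normal curve}\label{sec:attach}

By induction on $s$, we may assume Proposition \ref{prop:transverse} for $\hh'$. Let $Q$ be the irreducible variety of pairs $(f',q)$, where $f':C'\to\p^r$ is in $\hh'^\circ$ and $q_1,\ldots,q_{r+2}\in C'$ have images in linearly general position. Represent these images by vectors $v_j$ with $\sum v_j=0$. For distinct $u_1,\ldots,u_{r+2}\in\C$, the map
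\[ R=\p^1\longrightarrow\p^r,\qquad \zeta\longmapsto\Bigl[\sum_j\frac{v_j}{\zeta-u_j}\Bigr] \]
is a rational normal curve sending $u_j$ to $f'(q_j)$. A hyperplane $H$ cuts out on $R$ the section
\begin{equation}\label{eq:omega}
\omega_H=\sum_j\frac{h_j\,d\zeta}{\zeta-u_j}\in H^0\Bigl(R,\omega_R\Bigl(\sum u_j\Bigr)\Bigr),\qquad h_j=H(v_j).
\end{equation}
The residues $h_j$ do not depend on $u$.

Gluing $q_j$ to $u_j$ gives a map $f:C'\cup R\to\p^r$ of genus $g$ and degree $d$. Since $T_{\p^r}|_R(-\sum u_j)=\oo(-1)^{\oplus r}$, it lies in $\hh$. These maps are parametrised by the smooth irreducible variety
\[ \yy=Q\times M_{0,r+2}. \]
Locally, $\yy\to\hh$ identifies $\yy$ with the stratum $t_1=\cdots=t_{r+2}=0$. A subscript $\yy$ will denote base change to $\yy$. At each node we take $C'$ as the $x$-branch.

\begin{lemma}\label{lem:poles}
Let $\omega=\sum h_j\,d\zeta/(\zeta-u_j)$ have exactly $m$ poles, all simple, and zero divisor $\sum e_iz_i$. The first-order motions of the poles, with fixed residues, induce arbitrary variations of $\omega$ on $\sum(e_i-1)z_i$.
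\end{lemma}
\begin{proof}
The variations are the differentials $d\phi$, where $\phi$ is any function with at most simple poles at the $m$ points $u_j$. Since $\sum e_i=m-2$, the restriction of $\phi$ to $\sum e_iz_i$ is arbitrary.
\end{proof}

\begin{lemma}\label{lem:flex}
Let $(f,H)\in\yy\times\pd$, and consider the differential of $c$.
\begin{enumerate}
\item The variations of $u$ map onto the kernel of $L|_Z\to L|_{Z\cap C'}$.
\item If the node $q_j$ has bidegree $(\alpha,\beta)$, moving $q_j$ gives in $L|_{Z\cap C'}$ a non-zero multiple of $x^{\alpha-1}$ at $q_j$, and zero elsewhere.
\item The map $c$ is a submersion on $\yy\times\pd$. Hence $(t,c)$ is a submersion on $\hh\times\pd$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Varying $u$ changes nothing on $C'$. The kernel is the sum of the parts of $L|_Z$ at smooth points of $R$, and of the spaces spanned by $y,\ldots,y^{\beta-1}$ at the nodes on $H$. At such a node, $\omega_H$ has no pole and vanishes to order $\beta-1$. By Lemma \ref{lem:poles}, moving the poles of $\omega_H$ gives the whole kernel modulo the terms $y^{\beta-1}$. For $\beta\geq2$, the term $y^{\beta-1}$ is obtained by moving the point $u_j$ itself, which does not change $\omega_H$.

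(2) This is the derivative of $x^\alpha$.

(3) The scheme $Z\cap C'$ is the sum of $Z(f',H)$ and the nodes on $H$. As $f'$ is transverse, varying $H$ accounts for $Z(f',H)$. Now use (2) and then (1).
\end{proof}

By Lemma \ref{lem:sard}, a general $f\in\yy$ is transverse. By openness, so is a general $f\in\hh$. This finishes the proof of Proposition \ref{prop:transverse}.

\subsection{The residue map}

Let $m\geq3$, and let $e_i\geq0$ be integers with sum $m-2$. Let $\overline S$ be the space of $m$ distinct points $u_j$ and arbitrary points $z_i$ on $\p^1$, modulo automorphisms. Let $S\subset\overline S$ be the open set where all the points are distinct. The residues of $\prod(\zeta-z_i)^{e_i}d\zeta/\prod(\zeta-u_j)$ define a morphism
\[ \overline S\longrightarrow P=\Bigl\{[h]\in\p^{m-1}\Bigm|\sum h_j=0\Bigr\}. \]
It is a submersion on $S$, by Lemma \ref{lem:poles}. Factor it as $\overline S\to P'\to P$, where $P'$ is normal and finite over $P$, and $\overline S\to P'$ has irreducible general fibre. Let $P_j\subset P$ be the hyperplane $h_j=0$.

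\begin{lemma}\label{lem:residue}
Suppose $e_i>0$, and let $E_{ij}\subset\overline S$ be the locus where $z_i=u_j$ is the only coincidence. Then $\overline S\to P'$ is open at the points of $S\cup E_{ij}$. Every point of $P'$ above a general point of $P_j$ is the image of a point of $E_{ij}$.
\end{lemma}
\begin{proof}
Near $E_{ij}$, the preimage of $P_j$ is $E_{ij}$. The map $E_{ij}\to P_j$ is a residue map with $m-1$ poles, hence a submersion. So along $S\cup E_{ij}$ the fibres have the generic dimension, and openness follows from the normality of $P'$.

It remains to show that only one divisor of $P'$ lies above $P_j$. Consider the locus $S_{\min}\subset\overline S$ where all the $z_i$ equal one point $z$. It has degree $(m-2)!$ over $P$. This is a case of \cite[Theorem 1.2]{GT}, and can be seen directly as follows. For $z=\infty$, a fibre is defined by $\sum h_ju_j^\nu=0$ for $1\leq\nu\leq m-2$, in the space $\p^{m-2}$ of tuples $u$ modulo affine transformations. For general $h$, the Vandermonde determinant shows that each solution has distinct coordinates and is reduced. B\'ezout's theorem gives the degree.

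The divisor $z=u_j$ of $S_{\min}$ has ramification index $m-2$ and, by the same count, degree $(m-3)!$ over $P_j$. It accounts for the whole degree. So the normalisation of $P$ in the function field of $S_{\min}$ has only one divisor above $P_j$. This normalisation dominates $P'$.
\end{proof}

\begin{lemma}\label{lem:dominant}
Fix $f'$, $H$, and at most $r$ independent points $q_j$, $j\in J$, of $f'^*H$. If the other $m=r+2-|J|$ points $q_j$ are general, then $(f',q)\in Q$, and $[h_j]_{j\notin J}$ is a general point of $P$.
\end{lemma}
\begin{proof}
The first assertion is clear. Dividing by $H$ the linear forms that vanish at the $q_j$, $j\in J$, gives an $(m-1)$-dimensional space of functions on $C'$. The vector $h$ is the linear relation among the evaluations of these functions at the other $m$ points. Near a general point of $C'$, the space has a basis $x^\nu+O(x^{m-1})$, $0\leq\nu\leq m-2$. Take $q_j=\varepsilon x_j$ and let $\varepsilon\to0$. Then $[h]$ tends to the solution of $\sum h_jx_j^\nu=0$, $0\leq\nu\leq m-2$. This is general for general $x_j$, because $S_{\min}$ dominates $P$.
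\end{proof}

\subsection{Moving the points of contact}

The following statement is proved by induction on $s$, together with the lemmas of this subsection. We call $p_i$ \textit{multiple} if $a_i\geq2$ and \textit{simple} if $a_i=1$.

\begin{prop}\label{prop:irr}
Let $s\geq0$ and $w(\mu)<r$. Then $X_\mu$ is non-empty and irreducible. At its general point, any set of at most $r$ of the $p_i$ that contains all the multiple ones is independent.
\end{prop}

For $s=0$ we have $n>g$. A general point of $X_\mu$ is a general $n$-pointed curve with a choice of coordinates for $|D|$, where $D=\sum a_ip_i$. Removing at most $r$ points from $D$ leaves an effective divisor of degree at least $g$ supported at general points, and such a divisor is non-special. This proves the proposition for $s=0$. We return to $s\geq1$ and assume it for $\hh'$.

Fix $\mu$ of weight $w\leq r$, with multiple parts $a_1,\ldots,a_k$; thus $k\leq w$. A tuple $(f,H,p_1,\ldots,p_n)$ with $f\in\yy$ is \textit{separated} if the $p_i$ are distinct and $f^*H$ has multiplicity $a_i$ at $p_i$. Its \textit{type} $\tau$ records the bidegrees $(\alpha_i,\beta_i)$ and, for each $p_i$ at a node, which node it is. Let $T_\tau$ be the variety of separated tuples of type $\tau$.

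By Lemma \ref{lem:flex}(3), $T_\tau$ is smooth of dimension $\dim\yy+r-w$, and the tuples with coincident points form a set of smaller dimension. Let $\widetilde X$ be the normalisation of $X_\mu$. Locally, $\widetilde X_\yy$ is cut out in $\widetilde X$ by $r+2$ equations. Hence \textit{every irreducible component of $\widetilde X_\yy$ maps onto the closure of a component of some $T_\tau$.} We say that it has type $\tau$.

\begin{lemma}[Collision lemma]\label{lem:collide}
Let $T$ be a component of $T_\tau$. Let $p_i$ be a point of $C'$ other than a node, and let $p_{i'}$ satisfy one of the following conditions.
\begin{enumerate}
\item $p_{i'}$ is a point of $R$ other than a node, and at least one of $p_i,p_{i'}$ is simple. If both are simple, assume $w<r$.
\item $p_{i'}$ is a node with $\beta_{i'}\geq2$, and $p_i$ is simple.
\end{enumerate}
Then the closure of $T$ over $\yy$ contains a tuple in which $p_i=p_{i'}$ is a node and there is no other coincidence. In case (1), this node may be chosen arbitrarily among those not occupied in $\tau$.
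\end{lemma}
\begin{proof}
Let $J$ be the set of occupied nodes and $m=r+2-|J|$. In both cases $\omega_H$ has a zero, so $m\geq3$. The non-zero $\alpha$'s form a partition $b$ of $d'$, and
\begin{equation}\label{eq:weight}
w(b)\leq w-\sum_{p_\nu\text{ a node}}\beta_\nu .
\end{equation}
Let $U$ parametrise the data on $C'$: a point of the space $X^\circ_b$ for $\hh'$, and $m$ further nodes off $H$, with $(f',q)\in Q$. The data on $R$ form a point of a space $S$ as above. Its points $z_\nu$ are the $p_\nu$ lying on $R$, with $e_\nu=\beta_\nu-1$ at a node and $e_\nu=\beta_\nu$ otherwise. By (\ref{eq:omega}),
\[ T_\tau=U\times_PS. \]
Since $S\to P$ is smooth, $T$ dominates a component $U_0$ of $U$. By Lemma \ref{lem:dominant}, $U_0$ dominates $P$. Hence, over a dense open subset of $P$, the variety $T$ is the full preimage of a component $T'$ of $U_0\times_PP'$, and $T'$ dominates $U_0$.

We first construct a limit $\upsilon$ of points of $U_0$.

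In case (1), take a general point of $U_0$ and move the chosen node $q_j$ to $p_i$. The set formed by $p_i$ and the occupied nodes is independent. This is trivial if $J=\emptyset$. Otherwise $w(b)<r$ by (\ref{eq:weight}), and Proposition \ref{prop:irr} applies to $b$. Indeed, after adding the other multiple points on $C'$, the set has at most $k\leq r$ elements, or at most $k+1\leq w+1\leq r$ elements if $p_i$ and $p_{i'}$ are both simple. By Lemma \ref{lem:dominant}, the limit $\upsilon$ has $(f',q)\in Q$, and its residue vector is a general point of $P_j$.

In case (2), let $b^+$ be obtained from $b$ by merging the parts indexed by $i$ and $i'$. By (\ref{eq:weight}), $w(b^+)<r$. By Proposition \ref{prop:irr}, $X^\circ_b$ is irreducible, $X^\circ_{b^+}$ is non-empty, and at its general point the points indexed by the occupied nodes are independent. Since $f'$ is transverse, the merged point can be split again by moving $H$. Thus a general point of $X^\circ_{b^+}$, with general further nodes, is a limit $\upsilon$ of points of $U_0$. Its residue vector is general in $P$.

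In either case choose general points $(\upsilon_\nu,\pi_\nu)$ of $T'$ with $\upsilon_\nu\to\upsilon$. As $P'$ is compact, we may assume that $\pi_\nu\to\pi$. In case (1), Lemma \ref{lem:residue} shows that $\pi$ is the image of a point $\sigma\in E_{i'j}$. In case (2), it is the image of a point $\sigma\in S$. By openness, the $\pi_\nu$ lift to points converging to $\sigma$. The lifts can be taken in $S$, which is dense in the general fibre. So $(\upsilon,\sigma)$ lies in the closure of $T$, and it is the required tuple.
\end{proof}

At such a tuple, $X_\mu$ is a union of branches of a product, by Lemma \ref{lem:flex}(3) and Section \ref{sec:transverse}. One factor is the unibranch model (L2). Each branch therefore contains separated tuples of both the types described in (L2). Consequently, a component of $\widetilde X_\yy$ above $T$ meets a component of the other type. For a multiple point $p_i$ this gives two moves.
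\begin{itemize}
\item If $\beta_i=0$ and there is a simple point on $R$, we can raise $\beta_i$ to $1$, placing $p_i$ at any unoccupied node.
\item If $\beta_i\geq2$ and there is a simple point on $C'$, we can lower $\beta_i$ by $1$.
\end{itemize}
The bidegrees of the other multiple points do not change.

\begin{defi}
A type is \textit{standard} if $\beta_i=1$ for all $i\leq k$.
\end{defi}

In a standard type, the multiple points are nodes $q_{\iota(1)},\ldots,q_{\iota(k)}$, and $H$ contains the divisor $\sum(a_i-1)q_{\iota(i)}$ of $C'$. By Lemma \ref{lem:codim2}, the pairs $(f,H)$ with this property form an irreducible variety $A_\iota$ of dimension $\dim\yy+r-w$, dominating $\yy$. Its general point comes from a separated tuple, and there all the local models are smooth by (L1).

\begin{lemma}\label{lem:standard}
Assume $w<d'$. Every irreducible component of $\widetilde X_\yy$ lies in the same connected component of $\widetilde X_\yy$ as one of standard type.
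\end{lemma}
\begin{proof}
Each move lowers $\sum_{i\leq k}|\beta_i-1|$, so it suffices to show that a non-standard type admits a move. The number of simple points is $d-w-k\geq d'+r-2w\geq1$.

If there is no simple point on $C'$, then there is one on $R$. Also $\sum_{i\leq k}\alpha_i=d'>\sum_{i\leq k}(a_i-1)$, so some $\beta_i$ is $0$, and the first move applies.

If there is a simple point on $C'$, the second move applies unless all $\beta_i\leq1$. In that case some $\beta_i$ is $0$. So $\sum_{i\leq k}\beta_i<k\leq r$, there is a simple point on $R$, and the first move applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:irr}]
We have $w<r\leq d'$. A general point of $A_\iota$ has $f$ transverse. So, with any ordering of its simple points, it lies in $X_\mu$, and it is a smooth point of $X_\mu$. By Lemma \ref{lem:standard}, every component of $X_\mu$ contains such points. Renumbering the nodes does not change $f$, so the choice of $\iota$ is irrelevant. Hence the permutations of the simple points act transitively on the components of $X_\mu$.

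A standard tuple has $d'-w\geq1$ simple points on $C'$ and $r-k\geq1$ on $R$. By Lemma \ref{lem:collide}(1), any one of the former can be made to collide with any one of the latter. The local model $pp'=t$ is invariant under exchanging them, so their transposition preserves the component. These transpositions generate all permutations of the simple points. Thus $X_\mu$ is irreducible.

Finally, a set of at most $r$ points containing the multiple ones lies on $R$, for a suitable ordering of a standard tuple. It is then independent, and this is an open condition.
\end{proof}

\section{The monodromy theorem for special linear series}\label{sec:special}

Assume that $s\geq1$ and that $l$ is not canonical, so that $d'>r$. Let $\mu$ have weight $r$ and multiple parts $a=a_1\geq\cdots\geq a_k$. Their sum is $r+k\leq2r<d$. So $\mu$ has a part equal to $1$, and $e=1$.

Let $W$ be the normalisation of the image of $X_\mu$ under the map forgetting the simple points. For a point of $W$ above $(f,H,p_1,\ldots,p_k)$, put $\Xi=\{p_1,\ldots,p_k\}$. The length of $Z_\Xi$ is at least $r$. Equality holds only if the $p_i$ are distinct and have multiplicities exactly $a_i$. We call the point \textit{regular} if $Z_\Xi$ is independent. This is an open condition, and it forces equality. At a regular point, $c_\Xi$ is a system of coordinates on $\pd$. So $W\to\hh$ is quasi-finite on the regular locus, and it is \'etale at every regular point for which no $p_i$ is a node.

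\subsection{Step 1: a transposition}

Put $b_1=a$ and $b_j=a_j-1$ for $2\leq j\leq k$, so that $\sum b_j=r+1$. We put $k$ of the nodes in a special position, in such a way that any $k-1$ of them remain general.

\begin{lemma}\label{lem:special}
There exist $f_0\in\yy$ and a hyperplane $H_0$ with the following properties.
\begin{enumerate}
\item $H_0$ has bidegree $(b_j,1)$ at $q_j$ for $j\leq k$, and every proper subdivisor of $\sum b_jq_j$ on $C'$ is independent.
\item For every $(H,\Xi)$ with $|\Xi|\leq k$, other than $(H_0,\{q_1,\ldots,q_k\})$, the scheme $Z_\Xi$ is independent.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $f'\in\hh'^\circ$. Since $d'>r$, the Pl\"ucker formula gives an inflection point $o\in C'$. By transversality, its vanishing sequence is $(0,1,\ldots,r-1,r+1)$. All divisors of degree at most $r$ near $o$ are therefore independent. Dividing the determinant of evaluation by the Vandermonde determinant, we see that a divisor $x_0+\cdots+x_r$ near $o$ is dependent precisely when
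\[ x_0+\cdots+x_r+(\text{higher order terms})=0 \]
in a local coordinate at $o$. So for each $b'\in\Z_{\geq0}^k$ of sum $r+1$, the condition that $\sum b'_jq_j$ be dependent defines a smooth germ of hypersurface $B_{b'}\subset C'^k$, tangent to $\sum b'_jq_j=0$. These germs are pairwise distinct. As all $b_j$ are positive, $B_b$ lies in no diagonal, and any $k-1$ of the $q_j$ are coordinates on it.

Let $\mathcal S\subset\yy$ consist of the maps with this $f'$ for which $(q_1,\ldots,q_k)$ lies on $B_b$ and on no other $B_{b'}$. For $f\in\mathcal S$, let $H_0$ be the span of $\sum b_jq_j$. Consider any $(H,\Xi)$ with $|\Xi|\leq k$.

If $\Xi$ omits one of $q_1,\ldots,q_k$, the nodes in $\Xi$ move independently in $\mathcal S$. Then $c_\Xi$ is a submersion on $\mathcal S\times\pd$, by the proof of Lemma \ref{lem:flex}(3).

Otherwise $\Xi=\{q_1,\ldots,q_k\}$ and $Z_\Xi\cap C'=\sum\alpha_jq_j$. If $\sum\alpha_j\leq r$, this divisor is independent, and $c_\Xi$ is a submersion by Lemma \ref{lem:flex}(1). If $\sum\alpha_j>r$, every subdivisor of degree $r+1$ lies in $H$, and so equals $\sum b_jq_j$. Hence $H=H_0$.

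Lemma \ref{lem:sard} now gives (2) for almost all $f_0\in\mathcal S$. The last argument also shows that $H_0$ has order exactly $b_j$ on $C'$ at $q_j$ when $k\geq2$; for $k=1$ this is read off from the vanishing sequence. Finally $\omega_{H_0}$ does not depend on $u_1,\ldots,u_k$, so it is non-zero at these points for general $u$. This gives (1).
\end{proof}

Let $\mu'$ be a partition of weight $r$ with at most $k$ multiple parts. Suppose that the corresponding space $W$ has a non-regular point above $f_0$. Then $\mu'$ has exactly $k$ multiple parts, and they are obtained from $(a+1,a_2,\ldots,a_k)$ by lowering one entry by $1$. If no part of $\mu'$ exceeds $a$, this entry is the first, and $\mu'=\mu$. In particular, for $\mu$ itself the only non-regular tuple above $f_0$ is
\[ \xi_0=(f_0,H_0,q_1,\ldots,q_k), \]
up to permutations of equal parts.

\begin{prop}\label{prop:transp}
The space $W$ has a single point above $\xi_0$. There it is smooth and locally finite over $\hh$. Apart from divisors of nodal curves, it has exactly one ramification divisor $\Delta$ through this point. A small loop $\gamma_\mu$ around a general point of the image of $\Delta$ acts on $DJ(\mu,C,l)$ as a transposition. It acts trivially on $DJ(\mu',C,l)$ if $\mu'$ has fewer than $k$ multiple parts, or if $\mu'\neq\mu$ has $k$ multiple parts, none exceeding $a$.
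\end{prop}
\begin{proof}
Write $c=c_\Xi=(c_{j,i})$, with $1\leq j\leq k$ and $0\leq i<b_j$. By Lemma \ref{lem:flex}(3), the locus $t_1=\cdots=t_k=c=0$ in $\hh\times\pd$ is smooth, of dimension $\dim\hh-k-1$. Since $Z_\Xi$ spans $H_0$, its projection to $\hh$ is an immersion. Choose coordinates $(t_1,\ldots,t_k,\sigma,\kappa)$ on $\hh$ in which its image is $t_1=\cdots=t_k=\sigma=0$. Here $\kappa$ is a list of coordinates, which we can take to include $t_{k+1},\ldots,t_{r+2}$. Then $(t_1,\ldots,t_k,c,\kappa)$ are coordinates on $\hh\times\pd$, and at $(f_0,H_0)$ we have
\[ d\sigma\equiv\sum\lambda_{j,i}\,dc_{j,i}\pmod{dt_1,\ldots,dt_k}. \]
As $\sigma$ is constant along $\pd$, the non-zero functional $\lambda$ on $L|_{Z_\Xi}$ vanishes on the image of $V$. Each top coefficient $\lambda_j:=\lambda_{j,b_j-1}$ is non-zero, because otherwise $Z_\Xi-q_j$ would be dependent.

By (L1) and (L2), the product of the local models is smooth, with coordinates $(p,p',p_2,\ldots,p_k,\kappa)$. Here $p=p_1$, and $p'$ is the simple point near $q_1$. By (\ref{eq:model}), its map to $\hh$ is given by
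\[ t_1=\varepsilon_1p^ap',\qquad t_j=\varepsilon_jp_j^{a_j}\quad(j\geq2),\qquad \sigma=-\lambda_1(ap+p')-\sum_{j\geq2}\lambda_ja_jp_j+\cdots, \]
where the $\varepsilon_j$ are units and the dots denote terms of order at least two. This map is finite, and so dominant. The product is therefore the germ of $W$.

Replace $p_j$ by $\pi_j=\varepsilon_j^{1/a_j}p_j$ for $j\geq2$. Up to a constant, the Jacobian is then
\[ p^{a-1}\,(\theta p-\theta'p')\prod_{j\geq2}\pi_j^{a_j-1}, \]
where $\theta$ and $\theta'$ are units, both with value $a\lambda_1\varepsilon_1$ at $\xi_0$. So the only ramification divisor meeting the locus of smooth curves is $\Delta=\{\theta p=\theta'p'\}$, and the ramification along it is simple.

On $\Delta$ we can write $t_1=\pi_1^{a+1}$, with $\pi_1$ a unit times $p$. Then $(\pi_1,\ldots,\pi_k,\kappa)$ are coordinates on $\Delta$. Two points of $\Delta$ with the same image differ by multiplying the $\pi_j$ by roots of unity. Every $\pi_j$ occurs in the linear part of $\sigma|_\Delta$, so no non-trivial substitution of this kind preserves $\sigma|_\Delta$. Hence $\Delta$ maps generically injectively to $\hh$.

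Now $W\to\hh$ is proper, and its other points above $f_0$ are regular or are reorderings of $\xi_0$. Therefore $\gamma_\mu$ exchanges exactly two divisors. For the partitions $\mu'$ in the statement, all the points above $f_0$ are regular.
\end{proof}

\subsection{Step 2: the quotient by the transpositions}

Let $G'\subset G_\mu$ be the normal subgroup generated by all transpositions in $G_\mu$. The set $DJ(\mu,C,l)/G'$ defines a finite \'etale cover of $\hh^\circ$, possibly disconnected. Let $M\to\hh$ be the normalisation of $\hh$ in this cover. There are surjective morphisms $\widetilde X\to W\to M$. We shall prove that $M$ has degree one over $\hh$.

Call a point of $M_\yy$ \textit{good} if, in a neighbourhood of the corresponding point of $M$, the map $M\to\hh$ is unramified over the locus of smooth curves. The germ of $M$ is then dominated by a cover obtained by extracting roots of $t_1,\ldots,t_{r+2}$. Hence \textit{$M_\yy\to\yy$ is a local homeomorphism at a good point.} The image of a regular point of $W_\yy$ is good. So is the image of $\xi_0$, by Proposition \ref{prop:transp} and purity, since $\gamma_\mu$ acts trivially on $DJ(\mu,C,l)/G'$.

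We regard the varieties $A_\iota$ as components of $W_\yy$. Each is birational to $\yy$. Let $A$ be the one with $p_j=q_j$ for all $j\leq k$. Let $A'$ be the one with $p_1=q_{k+1}$ and $p_j=q_j$ for $2\leq j\leq k$. The image $M_0$ of $A$ in $M_\yy$ is finite and birational over the smooth variety $\yy$, so it is a section.

Two components of $W_\yy$ pass through $\xi_0$. One is $A$, given by $p=0$. The other, which we call $A_0$, is given by $p'=0$. At its general point, $p_1$ is a smooth point of $C'$ and $p_j=q_j$ for $j\geq2$. Both are finite over $\yy$ at $\xi_0$, and the image of $\xi_0$ is good. So $A_0$ also maps onto $M_0$.

A general point of $A_0$ is obtained as follows. One takes a general point $(f',H,p_1,q_2,\ldots,q_k)$ of a certain component of the locus
\begin{equation}\label{eq:A0}
f'^*H\geq ap_1+\sum_{j=2}^k(a_j-1)q_j,
\end{equation}
and chooses the remaining nodes and $u$ freely. Thus $A_0$ is invariant under exchanging the nodes $1$ and $k+1$, and so is $M_0$. We conclude that \textit{$A$, $A'$ and $A_0$ all map onto $M_0$.}

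\begin{prop}\label{prop:component}
The section $M_0$ is a connected component of $M_\yy$.
\end{prop}
\begin{proof}
Let $E\subset\yy$ be an irreducible divisor. We claim that one of $A$, $A'$, $A_0$ has a regular point above the general point of $E$, so that $M_0$ is good there.

\textit{Case 1: $E$ dominates $Q$.} Fix a general $(f',q)$. Let $H$ be the hyperplane given by $A$, and $H'$ one given by $A_0$. Neither depends on $u$. Both points are regular for general $u$, and the schemes $Z_\Xi\cap C'$ do not depend on $u$. So the first point fails to be regular only if $\omega_H(u_i)=0$ for some $1\leq i\leq k$, and the second only if $\omega_{H'}(u_j)=0$ for some $2\leq j\leq k$.

The equation $\omega_H(u_i)=0$ involves only one of the variables $u_1,\ldots,u_k$. On the other hand, every component of $\omega_{H'}(u_j)=0$ involves both $u_j$ and $u_1$. It involves $u_j$ because $\omega_{H'}$ is non-zero and independent of $u_j$. It involves $u_1$ because $H'$ does not pass through the general point $q_1$, so that the partial derivative $H'(v_1)/(u_j-u_1)^2$ never vanishes. Thus the two equations have no common component, and the claim follows.

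\textit{Case 2: $E=E_0\times M_{0,r+2}$ for a divisor $E_0\subset Q$.} Put $D=\sum_{j\leq k}(a_j-1)q_j$. As $u$ is general, $A$ has a regular point above the general point of $E$, unless $D+q_i$ is dependent along $E_0$ for some $i\leq k$. Suppose this happens. Since $D+q_i$ is independent for general points, $E_0$ is then defined by a condition on $(f',q_1,\ldots,q_k)$. If $A'$ fails as well, $E_0$ is also defined by a condition on $(f',q_2,\ldots,q_{k+1})$, hence by a condition on $(f',q_2,\ldots,q_k)$.

So $q_1$ is general along $E_0$. Adding multiples of a general point, up to total degree $r+1$, preserves independence. Therefore the part of $D+q_i$ supported on $q_2,\ldots,q_k$ is dependent along $E_0$. This part has degree at most $r$, contradicting Lemma \ref{lem:codim2}. The claim is proved.

We now use Grothendieck's connectedness theorem \cite[Exp.~XIII, Th\'eor\`eme 2.1]{SGA}. It says that the zero locus of $m$ non-units in the spectrum of a complete local domain of dimension $N$ cannot be disconnected by removing a closed subset of dimension less than $N-m-1$. Since $M$ is normal, this applies to the completed local rings of $M$ and the equations $t_1,\ldots,t_{r+2}$ of $M_\yy$. If $M_0$ met another irreducible component of $M_\yy$, it would therefore meet one along a divisor of $M_0$. By the claim, $M_\yy\to\yy$ is a local homeomorphism at the general point of that divisor. This is a contradiction.
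\end{proof}

\subsection{Step 3: proof of Theorems \ref{thm:main} and \ref{thm:indep}}

We first show that $M_\yy$ is connected. Since $w=r<d'$, Lemma \ref{lem:standard} shows that each connected component contains the image of some $A_\iota$.

Suppose that $\iota$ and $\iota'$ differ only at one index $i$. Use the germ $B_b$ from the proof of Lemma \ref{lem:special}, with $i$ in the role of the index $1$. It shows that, for general $(q_{\iota(j)})_{j\neq i}$, there are a further point $p_i\in C'$ and a hyperplane containing
\[ a_ip_i+\sum_{j\neq i}(a_j-1)q_{\iota(j)}. \]
Choose the other nodes and $u$ generically. Then $f$ is transverse, so we obtain a separated tuple lying in $X_\mu$. It has $\beta_i=0$, and it has $r-k+1\geq1$ simple points on $R$. The first move joins a component of $\widetilde X_\yy$ through it both to a component above $A_\iota$ and to one above $A_{\iota'}$. Since $k<r+2$, any two injections $\{1,\ldots,k\}\to\{1,\ldots,r+2\}$ are linked by a sequence of such changes. Hence $M_\yy$ is connected.

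By Proposition \ref{prop:component}, $M_\yy=M_0$. So $M$ has a single point above a general $f\in\yy$. As $M$ is normal, the local monodromy group at $f$ is transitive on $DJ(\mu,C,l)/G'$. As $f$ is transverse, this group is generated by the commuting loops around the divisors $t_j=0$.

For each $j$, choose $\iota$ whose image omits $j$. Near the point of $A_\iota$ above $f$, the map $W\to\hh$ is \'etale over the general point of $t_j=0$. So the $j$-th loop has a fixed point. In a transitive abelian permutation group, an element with a fixed point is the identity. All the loops therefore act trivially, and $DJ(\mu,C,l)/G'$ is a single point. Thus $G'$ is transitive and generated by transpositions, so $G'=G_\mu=S_{N_\mu}$. This proves Theorem \ref{thm:main}.

For Theorem \ref{thm:indep}, list the partitions of weight $r$ so that the pairs (number of multiple parts, largest part) are lexicographically non-decreasing. By Proposition \ref{prop:transp}, $\gamma_\mu$ acts trivially on the solutions for all partitions preceding $\mu$. So do its conjugates, and by Theorem \ref{thm:main} these generate $S_{N_\mu}$ on $DJ(\mu,C,l)$. By induction along the list, the joint monodromy group is $\prod_\mu S_{N_\mu}$.\qed

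\section{Linear independence of inflection points}\label{sec:infl}

We prove Corollary \ref{cor:infl}. Take $\mu=(r+1,1,\ldots,1)$. Since $d\geq r+2$, we have $e=1$. By Proposition \ref{prop:transverse}, the elements of $DJ(\mu,C,l)$ correspond bijectively to the inflection points $x_1,\ldots,x_N$, and these all have weight one. The Pl\"ucker formula gives $N=(r+1)(d+r(g-1))$, and Theorem \ref{thm:main} gives the monodromy group $S_N$.

Suppose that $\sum m_ix_i\sim0$ for a very general $(C,l)$, with the $m_i$ not all zero. The relation then holds identically, and the set of relations is invariant under monodromy. The $m_i$ have sum zero, so they are not all equal. Apply a transposition and subtract. We find an integer $m\neq0$ such that $m(x_i-x_j)\sim0$ for one pair $i\neq j$, and hence for all pairs.

In each of Sections \ref{sec:nonspecial} and \ref{sec:special}, the transposition came from two distinct solutions whose multiple points come together on a smooth curve. So there is a family of smooth curves over a disc with sections $x_i$ and $x_j$ that are distinct in general and meet at the origin. Their difference is a torsion section of the relative Jacobian that vanishes at the origin. It therefore vanishes identically. This is impossible, because distinct points on a curve of positive genus are not linearly equivalent.\qed

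\begin{thebibliography}{ACGH}

\bibitem[ACGH]{ACGH} E.~Arbarello, M.~Cornalba, P.~Griffiths and J.~Harris, \textit{Geometry of algebraic curves, Volume I}, Springer, 1985.

\bibitem[CS]{CS} L.~Caporaso and E.~Sernesi, Characterizing curves by their odd theta-characteristics, \textit{J. Reine Angew. Math.} 562 (2003), 101--135.

\bibitem[CD]{CD} C.~Ciliberto and T.~Dedieu, Limits of pluri-tangent planes to quartic surfaces, arXiv:1304.7463.

\bibitem[dJ]{deJo} E.~de Jonqui\`eres, M\'emoire sur les contacts multiples d'ordre quelconque des courbes de degr\'e $r$, qui satisfont \`a des conditions donn\'ees, avec une courbe fixe du degr\'e $m$, \textit{J. Reine Angew. Math.} 66 (1866), 289--321.

\bibitem[EH1]{EHI} D.~Eisenbud and J.~Harris, Irreducibility and monodromy of some families of linear series, \textit{Ann. Sci. \'Ecole Norm. Sup.} 20 (1987), 65--87.

\bibitem[EH2]{EHW} D.~Eisenbud and J.~Harris, The monodromy of Weierstrass points, \textit{Invent. Math.} 90 (1987), 333--341.

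\bibitem[Fa]{Fa} G.~Farkas, Generalized de Jonqui\`eres divisors on generic curves, arXiv:2210.07843.

\bibitem[FL]{FL} W.~Fulton and R.~Lazarsfeld, On the connectedness of degeneracy loci and special divisors, \textit{Acta Math.} 146 (1981), 271--283.

\bibitem[GT]{GT} Q.~Gendron and G.~Tahar, Isoresidual fibration and resonance arrangements, arXiv:2007.14872.

\bibitem[Gi]{Gi} D.~Gieseker, Stable curves and special divisors: Petri's conjecture, \textit{Invent. Math.} 66 (1982), 251--275.

\bibitem[GKR]{GKR} M.~Girard, D.~Kohel and C.~Ritzenthaler, The Weierstrass subgroup of a curve has maximal rank, \textit{Bull. London Math. Soc.} 38 (2006), 925--931.

\bibitem[Gr]{SGA} A.~Grothendieck, \textit{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)}, North-Holland, 1968.

\bibitem[Ha]{Ha} J.~Harris, Galois groups of enumerative problems, \textit{Duke Math. J.} 46 (1979), 685--724.

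\bibitem[Jo]{Jo} C.~Jordan, \textit{Trait\'e des substitutions et des \'equations alg\'ebriques}, Gauthier-Villars, 1870.

\bibitem[Ra]{Ra} S.~Rajan, Universal formulas for de Jonqui\`eres loci and equivariant contact problems, arXiv:2609.30892.

\bibitem[Se]{Se} E.~Sernesi, On the existence of certain families of curves, \textit{Invent. Math.} 75 (1984), 25--57.

\bibitem[SY]{SY} F.~Sottile and T.~Yahl, Galois groups in enumerative geometry and applications, arXiv:2108.07905.

\bibitem[Un]{Un} M.~Ungureanu, Dimension theory and degenerations of de Jonqui\`eres divisors, \textit{Int. Math. Res. Not.} (2021); first posted on arXiv in December 2016.

\end{thebibliography}

\end{document}
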